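# The exact Walsh transform of the permutation-inverse and Kasami functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved that the permutation-inverse function $f_\alpha$ on $\mathbb F_{q^2}$, with $\alpha\in\mathbb F_q^*$, is bent exactly when $\alpha$ is a noncube. We decide bentness for all $\alpha\in\mathbb F_{q^2}^*$. For $\alpha\in\mathbb F_q^*$ we determine each individual Walsh coefficient, and hence the dual bent function. The main tool is a theorem on the Kasami exponents $p^{2k}-p^k+1$ over $\mathbb F_{p^n}$. For every prime $p$ and all $n,k$ with $n/\gcd(n,k)$ even, it gives every Walsh coefficient and the exact value distribution of every component. No computer calculation is used.

## 1. Introduction

### Known results

Let $q=2^e$ with $e$ even, and put $D=(q^2+q+1)/3$. The polynomial $\sigma(X)=X+X^D+X^{Dq}$ permutes $\mathbb F_{q^2}$ [DQ]. Put
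$$f_\alpha(x)=\operatorname{Tr}\bigl(\alpha\,\sigma^{-1}(x)^3\bigr),\qquad W_{f_\alpha}(\beta)=\sum_{x\in\mathbb F_{q^2}}(-1)^{f_\alpha(x)+\operatorname{Tr}(\beta x)},$$
where $\operatorname{Tr}$ is the absolute trace.

For $\alpha\in\mathbb F_q^*$, Cheng [C1] proved the conjecture of Li, Li, Helleseth and Qu [LLHQ] that $f_\alpha$ is bent if and only if $\alpha$ is a noncube. The proof is computer-assisted. The sequel [C2] finds the Walsh distribution for cubes $\alpha\in\mathbb F_q^*$, and identifies the Walsh coefficients with those of a Kasami monomial. These papers evaluate individual coefficients only for $\beta\in\mathbb F_q$, and their theorems do not cover $\alpha\notin\mathbb F_q$.

For the Kasami monomials $\operatorname{Tr}(ay^{p^{2k}-p^k+1})$ on $\mathbb F_{p^n}$, the following is known.

* If $n/\gcd(n,k)$ is odd, the spectrum is classical and has at most three values (Kasami, Welch, Trachtenberg, Helleseth; see [He, Ka]).
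* If $p=2$, $n$ is even and $\gcd(n,k)=1$, the function is bent for noncubes $a$ and plateaued for cubes. This is due to Dillon and Dobbertin [DD] for $3\nmid n$, and to Yoshiara [Yo] in general. Langevin and Leander [LL] described the duals by means of Stickelberger's theorem.
* If $n/\gcd(n,k)=2$, the exponent is of a classical Niho type (see [He]).
* Over extensions of $\mathbb F_{p^{2k}}$, work of Gross [Gr] and Katz–Tiep [KT] relates these sums to local systems with finite unitary monodromy.

### Results

Fix $\omega\in\mathbb F_4\setminus\mathbb F_2$.

**Theorem A.** Let $q=2^e$ with $e$ even.

1. Let $\alpha\in\mathbb F_{q^2}^*$. If $e\ge4$, then $f_\alpha$ is bent if and only if $\alpha$ is a noncube of $\mathbb F_q$, and it is plateaued if and only if $\alpha\in\mathbb F_q$. If $e=2$, then $f_\alpha$ is bent if and only if $\alpha+\omega c+c^2$ is a noncube of $\mathbb F_{16}$, where $c=\alpha+\alpha^4$.

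2. Let $\alpha\in\mathbb F_q^*$, $\beta\in\mathbb F_{q^2}$ and $b=\omega\beta+\omega^2\beta^q$. Let $R$ be the number of roots in $\mathbb F_{q^2}$ of
$$\alpha^8X^{21}+b^{8q}X^5+b^4X+\alpha .$$
Then $R\in\{0,2,6\}$ if $\alpha$ is a noncube, $R\in\{1,3,5,21\}$ if $\alpha$ is a cube, and
$$\begin{array}{c|ccc|cccc}R&0&2&6&1&3&5&21\\ \hline W_{f_\alpha}(\beta)/q&1&-1&1&0&-2&2&-2\end{array}\tag{1}$$

3. With $\alpha,b$ as in part 2, define $Z(0)=Z(1)=0$, $Z(2)=1$ and
$$Z(j+3)=(b^{8q}\alpha^{-8})^{4^j}Z(j+2)+(b^4\alpha^{-8})^{4^j}Z(j+1)+\alpha^{-7\cdot4^j}Z(j).$$
If $\alpha$ is a noncube, the dual of $f_\alpha$ is $\beta\mapsto Z(3e)^{q^2-1}$.

Now let $p$ be any prime and suppose $n/\gcd(n,k)=2m$. Put
$$F=\mathbb F_{p^n},\quad N=p^n,\quad Q=p^k,\quad d=Q^2-Q+1,$$
$$r=p^{\gcd(n,k)},\quad s=(-r)^m,\quad \Delta=r^2-r+1 .$$
Thus $s^2=N$. Let $\psi$ be the canonical additive character of $F$, and let $\mu\subset F$ be the group of $(r+1)$-th roots of unity. For $a\in F^*$ and $b\in F$ put
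$$W(a,b)=\sum_{y\in F}\psi(ay^d-by).$$
Write $y_j=y^{Q^j}$ for $y\in F$, and define
$$C_j=\begin{pmatrix}0&1&0\\0&0&1\\-a_j/a_{j+3}&b_{j+2}/a_{j+3}&b_{j+3}/a_{j+3}\end{pmatrix},\qquad G=C_{2m-2}\cdots C_2C_0 .$$
For a $3\times3$ matrix $\gamma$ put
$$\Theta(\gamma)=\frac1{r+1}\sum_{\lambda\in\mu}(-r)^{\dim\ker(\gamma-\lambda)} .$$
Put $t=1$ if $3\nmid r+1$. If $3\mid r+1$, put $t=3$ when $a$ is a cube and $t=0$ otherwise. Finally, let $E=\#\{y\in F:y^d=a\}-t$.

**Theorem B.** For all $a\in F^*$ and $b\in F$,
$$W(a,b)=s\,\Theta(G).\tag{2}$$
For each fixed $a\in F^*$, the distribution of $W(a,b)/s$ over $b\in F$ is given by the following table. Rows with equal values are to be added.

| type | $W(a,b)/s$ | number of $b$ |
|---|---|---|
| 1 | $-r(r-1)$ | $\dfrac{t(s-r^2)(s+r)}{r^3(r^2-1)(r^3+1)}-\dfrac{sE}{r^3\Delta}$ |
| 2 | $r$ | $\dfrac{ts(s+r)}{r^3(r+1)}+\dfrac{sE}{r^3}$ |
| 3 | $0$ | $\dfrac{tN+sE}{r^2}$ |
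| 4 | $r-1$ | $\dfrac{(r+1-t)(s-1)(s+r)}{r(r+1)(r^2-1)}$ |
| 5 | $-1$ | $\dfrac{(r+1-t)s(s-1)}{r(r+1)}$ |
| 6 | $-2$ | $\dfrac{(r^2-r-2+2t)(s-1)^2}{6(r+1)^2}$ |
| 7 | $0$ | $\dfrac{(r-2)(N-1)}{2(r-1)}$ |
| 8 | $1$ | $\dfrac{(\Delta-t)(N+s+1)}{3\Delta}-\dfrac{sE}{\Delta}$ |

Together with the classical odd case, this gives the Walsh distribution of every Kasami monomial over every finite field. For example, for $y^{13}$ on $\mathbb F_{256}$ the table gives the values $64,48,16,0,-16,-32$ with multiplicities $1,4,84,101,48,18$.

**Corollary C.** Let $p$ be prime, $n,k\ge1$ and $a\in\mathbb F_{p^n}^*$. Then $\operatorname{Tr}(ay^{p^{2k}-p^k+1})$ is bent on $\mathbb F_{p^n}$ if and only if $p=2$, $n$ is even, $\gcd(n,k)=1$ and $a$ is a noncube.

### What is new

The bentness criterion of [C1] and the full distributions of [C1, C2] are the case $(p,n,k)=(2,2e,e+1)$ of the table. More generally, its case $r=2$ is known from [DD, Yo]. To my knowledge, Theorem A and Theorem B for general $(p,n,k)$ are new. Proposition 6 also gives the root-count and recurrence formulas for all binary Kasami bent functions.

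The substitution $y=x^{Q+1}$ is classical and is used in [DD]. The idea that $\Theta$, a Weil character of the unitary group up to sign, governs these sums comes from [Gr, KT]. Here we construct the unitary element directly, for arbitrary $k$, and count exactly how often each conjugacy class occurs. The counts are modelled on point counts for twists of the Hermitian and Giulietti–Korchmáros curves [GK], but use no results about those curves.

## 2. A unitary element attached to $(a,b)$

### Notation and two lemmas

Let $K=\mathbb F_{r^2}$, with conjugation $\bar c=c^r$. Let $T=\operatorname{Tr}_{F/K}$, and let $\psi_r$ be the canonical additive character of $\mathbb F_r$. Fix $\epsilon\in K^*$ with $\bar\epsilon=-\epsilon$.

Let $\Omega$ be an algebraic closure of $F$. The integer $k/\gcd(n,k)$ is a unit modulo $2m$, so its residue lifts to a unit of $\widehat{\mathbb Z}=\operatorname{Gal}(\Omega/\mathbb F_r)$. This gives an automorphism $\phi$ of $\Omega$ that extends $y\mapsto y^Q$ on $F$, and such that $\phi^i$ has fixed field $\mathbb F_{r^i}$ for every $i\geq 1$.

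Write $x_j=\phi^j(x)$ for elements and vectors over $\Omega$. Put $\pi=\phi^{2m}$, which has fixed field $F$. For odd $j$ we have $c_j=\bar c$ on $K$ and $T(y_j)=\overline{T(y)}$ on $F$.

**Lemma 1.** Let $C\in GL_\ell(\Omega)$ and $i\ge1$. The solutions of $\phi^i(\mathbf x)=C\mathbf x$ form an $\ell$-dimensional $\mathbb F_{r^i}$-space that spans $\Omega^\ell$. A scalar equation $x_i=cx+c'$ with $c\neq0$ has exactly $r^i$ solutions.

*Proof.* Let $S=C^{-1}\phi^i$. If $C$ is defined over $\mathbb F_{r^{ij}}$, then $S^j=A\phi^{ij}$ with $A\in GL_\ell(\mathbb F_{r^{ij}})$. Replacing $j$ by a multiple, we may assume $A=I$. All fixed vectors of $S$ then lie in $\mathbb F_{r^{ij}}^\ell$, where $S^j=1$. Galois descent gives the first claim. For the second, apply the first to the linear system satisfied by $(x,1)$. ∎

**Lemma 2.** If $H$ is a Hermitian form on an $\ell$-dimensional $K$-space, with radical of dimension $\rho$, then $\sum_x\psi_r(H(x,x))=(-r)^{\ell+\rho}$.

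*Proof.* Diagonalize $H$. A nondegenerate coordinate contributes $\sum_{x\in K}\psi_r(x\bar x)=1-(r+1)=-r$. A degenerate one contributes $r^2$. ∎

For $\xi\in K^*$ let $F_\xi=\{x\in\Omega:\pi x=\xi x\}$. By Lemma 1 this is a one-dimensional $F$-space. The group $\Gamma=\bigcup_{\lambda\in\mu}F_\lambda\setminus\{0\}$ has order $(r+1)(N-1)$. The homomorphism
$$\Gamma\to F^*,\qquad x\mapsto y=x_0x_1,\tag{3}$$
has kernel $\mu$, so it is surjective. Moreover $y^d=y_0y_2/y_1=x_0x_3$.

### The unitary space

Define
$$\Lambda(x)=a_3x_6-b_3x_4-b_2x_2+a_0x_0,\qquad V=V_{a,b}=\{x\in\Omega:\Lambda(x)=0\}.$$
Let $g=g_{a,b}$ be the restriction of $\pi$ to $V$. It is $K$-linear.

Put $\mathbf x=(x_0,x_2,x_4)^{\mathsf T}$. The map $x\mapsto\mathbf x$ identifies $V$ with the solution space of $\phi^2\mathbf x=C_0\mathbf x$. By Lemma 1, $\dim_KV=3$ and $V\otimes_K\Omega\cong\Omega^3$. Iterating the equation gives $\pi\mathbf x=G\mathbf x$. Thus $G$ is the matrix of $g\otimes1$, and
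$$\det g=\operatorname{Norm}_{F/K}(-a_0/a_3)=(-1)^ma^{-(N-1)/(r+1)}.\tag{4}$$

For $x,v\in\Omega$ define
$$h(x,v)=a_0x_0v_3-a_1x_4v_1+a_2x_2v_5-b_2x_2v_3=\mathbf x^{\mathsf T}B\,\phi(\mathbf v),$$
where
$$B=\begin{pmatrix}0&a_0&0\\0&-b_2&a_2\\-a_1&0&0\end{pmatrix}.$$
Direct expansion gives
$$\phi\bigl(h(x,v)\bigr)+h(v,x)=x_3\,\Lambda(v).\tag{5}$$

Hence $\phi h(x,v)=-h(v,x)$ on $V$. So $h$ takes values in $K$ on $V$, and $h/\epsilon$ is a Hermitian form there. It is nondegenerate because $B$ is invertible. Also $h(gx,gv)=\pi h(x,v)=h(x,v)$.

In an orthonormal basis, $g$ therefore defines a conjugacy class of
$$U=\{\gamma\in GL_3(K):\gamma\bar\gamma^{\mathsf T}=I\}.$$

**Proposition 3.** Formula (2) holds.

*Proof.* By (3),
$$(r+1)W(a,b)=\sum_{\lambda\in\mu}\ \sum_{x\in F_\lambda}\psi(ax_0x_3-bx_0x_1).$$
Fix $\lambda\in\mu$. For $x,v\in F_\lambda$ and odd $j$ we have $x_0v_j\in F$. Put
$$S(x,v)=T(ax_0v_3-bx_0v_1),\qquad H(x,v)=S(x,v)+\overline{S(v,x)}.$$
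Then $H$ is Hermitian on the $m$-dimensional $K$-space $F_\lambda$, and the inner summand is $\psi_r(H(x,x))$. Furthermore
$$H(x,v)=T\bigl(x(a_0v_3-b_0v_1-b_{-1}v_{-1}+a_{-3}v_{-3})\bigr)=T\bigl(x\,\phi^{-3}\Lambda(v)\bigr).$$
So the radical is $V\cap F_\lambda=\ker(g-\lambda)$. Lemma 2 gives $W(a,b)=s\Theta(g)=s\Theta(G)$. ∎

**Lemma 4.** The number $R$ of $g$-stable lines in $V$ equals the number of roots in $F$ of
$$a_3X^{1+Q^2+Q^4}-b_3X^{1+Q^2}-b_2X+a .\tag{6}$$

*Proof.* The homomorphism $x\mapsto X=x_2/x_0$ maps the group $\bigcup_{\xi\in K^*}F_\xi\setminus\{0\}$ to $F^*$ with kernel $K^*$. By counting, it is surjective. The value of (6) at $X$ is $\Lambda(x)/x$, and $0$ is not a root of (6). ∎

### Conjugacy types

We use the standard classification of conjugacy classes of $U$ [En, Wa]. Two elements are conjugate in $U$ if and only if they are conjugate in $GL_3(K)$. The possible Jordan forms and the centralizer orders $z(\gamma)$ are listed below. Here $\lambda,\lambda',\lambda''\in\mu$ are distinct, $\xi\in K^*\setminus\mu$, and $\zeta^{r^3+1}=1$ with $\zeta\notin\mu$.

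The last three columns are read off from the eigenspaces. The number $i$ counts stable isotropic lines, and $R$ counts all stable lines.

| type | Jordan form | $z(\gamma)$ | $\Theta$ | $i$ | $R$ |
|---|---|---|---|---|---|
| 1 | $\lambda,\lambda,\lambda$ | $r^3(r+1)(r^2-1)(r^3+1)$ | $-r(r-1)$ | $r^3+1$ | $r^4+r^2+1$ |
| 2 | $J_2(\lambda),\lambda$ | $r^3(r+1)^2$ | $r$ | $1$ | $r^2+1$ |
| 3 | $J_3(\lambda)$ | $r^2(r+1)$ | $0$ | $1$ | $1$ |
| 4 | $\lambda,\lambda,\lambda'$ | $r(r+1)^2(r^2-1)$ | $r-1$ | $r+1$ | $r^2+2$ |
| 5 | $J_2(\lambda),\lambda'$ | $r(r+1)^2$ | $-1$ | $1$ | $2$ |
| 6 | $\lambda,\lambda',\lambda''$ | $(r+1)^3$ | $-2$ | $0$ | $3$ |
| 7 | $\lambda,\xi,\bar\xi^{-1}$ | $(r+1)(r^2-1)$ | $0$ | $2$ | $3$ |
| 8 | $\zeta,\zeta^{r^2},\zeta^{r^4}$ | $r^3+1$ | $1$ | $0$ | $0$ |

**Lemma 5.** The numbers of classes of types $1,\dots,8$ whose determinant is (4) are
$$t,\quad t,\quad t,\quad r+1-t,\quad r+1-t,\quad \frac{r^2-r-2+2t}6,\quad \frac{r^2-r-2}2,\quad \frac{\Delta-t}3 .$$

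*Proof.* The element (4) has exactly $t$ cube roots in $\mu$. This gives types 1–5. For type 6 there are $(r+1)^2-3(r+1-t)-t$ ordered triples with the given product. For type 7, the pair $\{\xi,\bar\xi^{-1}\}$ determines $\lambda$. For type 8 the determinant is $\zeta^\Delta$. This takes the given value for $\Delta$ roots of $\zeta^{r^3+1}=1$, of which $t$ lie in $\mu$. ∎

## 3. The binary case and Theorem A

**Proposition 6.** Let $p=2$, $n=2m$ and $\gcd(n,k)=1$. Let $R$ be the number of roots of (6) in $F$. Then $R\in\{0,2,6\}$ for noncubes $a$, $R\in\{1,3,5,21\}$ for cubes $a$, and $W(a,b)/s$ is given by the second row of (1).

Define $Z(0)=Z(1)=0$, $Z(2)=1$ and
$$a_{2j+3}Z(j+3)=b_{2j+3}Z(j+2)+b_{2j+2}Z(j+1)+a_{2j}Z(j).$$
If $a$ is a noncube, then $W(a,b)=s$ when $Z(3m)=0$, and $W(a,b)=-s$ otherwise.

*Proof.* Here $r=2$. By Lemma 5, only types 4, 5, 8 occur for noncubes, and only types 1, 2, 3, 6 occur for cubes. Proposition 3 and Lemma 4 give the first assertion.

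Let $a$ be a noncube. The matrices $C_{2j}$ have period $m$ in $j$, so $Z(3m)$ is the $(1,3)$ entry of $G^3$. In types 4 and 8 we have $\Theta=1$ and $g^3$ is scalar, so $Z(3m)=0$.

In type 5 we have $\Theta=-1$, and $g^3-1$ has rank one, say with image $Kv$. Since $g^3$ is unitary, $\ker(g^3-1)=v^\perp$. So $g^3x=x+c\,h(x,v)v$ for some $c\in K^*$. The coefficient of $x_4$ in $h(x,v)$ is $a_1v_1$. Hence $Z(3m)=c\,a_1v_0v_1\ne0$. ∎

**Proof of Theorem A.** Write $\tilde x=x^q$ and $L(x)=\omega x+\omega^2\tilde x$. Since $\omega\in\mathbb F_q$, direct expansion gives
$$L(L(x))=x,\qquad \operatorname{Tr}(\beta L(x))=\operatorname{Tr}(L(\beta)x),\qquad L(x)^{q+1}=x^2+x\tilde x+\tilde x^2 .$$
Also $L$ fixes $\mathbb F_q$ pointwise.

For $x\neq0$ put $M=L(x)^{q+1}\in\mathbb F_q^*$. Since $D\equiv1\pmod{q-1}$ and $x^{3D}=x^2\tilde x$,
$$\sigma(x^3/M)=(x^3+x^2\tilde x+x\tilde x^2)/M=x .$$
Thus $\sigma^{-1}(x)=x^3/M$, as in [C1, §5].

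Now take $x=L(w)$. Then $M=w\tilde w$ and
$$x^9=(\omega w+\omega^2\tilde w)(\omega^2w^8+\omega\tilde w^8)=w^9+\tilde w^9+\omega w^8\tilde w+\omega^2w\tilde w^8 .$$
Dividing by $M^3$ and taking traces gives, for every $\alpha\in\mathbb F_{q^2}$,
$$f_\alpha(L(w))=\operatorname{Tr}\Bigl(L(\alpha)\,w^{q(q-2)+4}+(\alpha+\tilde\alpha)\,w^{q(q-3)+5}\Bigr).\tag{7}$$
The two exponents are congruent to $5-2q$ and $6-3q$ modulo $q^2-1$.

*Parts 2 and 3.* Let $\alpha\in\mathbb F_q^*$, and take $n=2e$ and $k=e+1$. Then
$$r=2,\quad m=e,\quad s=q,\quad Q=2q,\quad d\equiv5-2q\pmod{q^2-1}.$$
By (7), $W_{f_\alpha}(\beta)=W(\alpha,L(\beta))$. On $F$ we have $y_2=y^4$ and $y_3=y^{8q}$. Since $3\nmid q+1$, the element $\alpha$ is a cube in $F$ if and only if it is a cube in $\mathbb F_q$. Both parts now follow from Proposition 6.

*Part 1.* For $\alpha\in\mathbb F_q^*$, use part 2. Let $e\ge4$ and $\alpha\notin\mathbb F_q$. The exponents in (7) have binary weights $e$ and $e+1$. Since $\gcd(e+1,2e)=1$, the second exponent has $2e$ distinct cyclic shifts. Its coefficient is nonzero, so $f_\alpha$ has algebraic degree $e+1$.

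A plateaued function in $2e\geq4$ variables is either bent or has all its Walsh values divisible by $2^{e+1}$. In both cases its degree is at most $e$ [Ca]. So $f_\alpha$ is not plateaued, and in particular it is not bent.

For $e=2$, formula (7) reads
$$\operatorname{Tr}\bigl(L(\alpha)w^{12}+cw^9\bigr)=\operatorname{Tr}\bigl((L(\alpha)^4+c^2)w^3\bigr),$$
and $L(\alpha)^4=\alpha+\omega c$. Apply Proposition 6 with $k=1$, noting that the zero function is not bent. ∎

## 4. How often each class occurs

We return to general $p,n,k$. For a row vector $P\in\Omega^3$ put $[i,j]=P_iP_j^{\mathsf T}$. For $\gamma\in U$ define
$$M_\gamma=\{P:\pi P=P\gamma\},\qquad X_\gamma=\{P\in M_\gamma:[0,1]=0,\ [0,3]\ne0\}.$$
By Lemma 1, $M_\gamma$ is a three-dimensional $F$-space that spans $\Omega^3$. Since $\gamma$ is unitary, $P_0(P'_j)^{\mathsf T}\in F$ for $P,P'\in M_\gamma$ and odd $j$.

**Lemma 7.** The formulas
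$$a=\epsilon/[0,3],\qquad b_2=a_0a_2[0,5]/\epsilon\tag{8}$$
define a $z(\gamma)$-to-one map from $X_\gamma$ onto the set of $(a,b)\in F^*\times F$ for which $g_{a,b}$ lies in the class of $\gamma$.

*Proof.* Fix $(a,b)\in F^*\times F$ and $P\in\Omega^3$. Let $\mathcal P$ be the matrix with rows $P_0,P_2,P_4$. The Gram matrix of the three coordinates of $P$ under $h$ is $\mathcal P^{\mathsf T}B\phi(\mathcal P)$. It equals $\epsilon I$ if and only if $\phi(\mathcal P)\mathcal P^{\mathsf T}=\epsilon B^{-1}$, that is,
$$\begin{pmatrix}[1,0]&[1,2]&[1,4]\\ [3,0]&[3,2]&[3,4]\\ [5,0]&[5,2]&[5,4]\end{pmatrix}=\epsilon\begin{pmatrix}0&0&-1/a_1\\1/a_0&0&0\\ b_2/(a_0a_2)&1/a_2&0\end{pmatrix}.$$
Since $\phi[i,j]=[i+1,j+1]$ and $\phi\epsilon=-\epsilon$, this is equivalent to $[0,1]=0$ together with (8).

When it holds, (5) with $x=v$ shows that each coordinate of $P$ lies in $V_{a,b}$. So the fibre over $(a,b)$ consists of the orthonormal bases of $(V_{a,b},h/\epsilon)$ in which $g_{a,b}$ has matrix $\gamma$. There are $z(\gamma)$ such bases if $g_{a,b}$ lies in the class of $\gamma$, and none otherwise. ∎

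**Proposition 8.** The number of $(a,b)\in F^*\times F$ with $g_{a,b}$ in the class of $\gamma$ is
$$\frac{(N-1)\bigl(N+1+s\Theta(\gamma)-i(\gamma)\bigr)}{z(\gamma)} .$$

*Proof.* For $\tau\in F^*$ we have $\psi(\tau[0,1])=\psi_r(H(P,P))$, where
$$H(P,P')=T\bigl(P(\tau_0P'_1+\tau_{-1}P'_{-1})^{\mathsf T}\bigr).$$
This is a Hermitian form on the $3m$-dimensional $K$-space $M_\gamma$. Its radical is defined by $\tau_1P_2+\tau_0P_0=0$.

Choose $x\in\Omega^*$ with $\tau_1x_2+\tau_0x_0=0$. Then $\pi x=\lambda x$, where $\lambda=(-1)^m\tau^{-(N-1)/(r+1)}$. The radical is $\{xA:A\in K^3,\ A\gamma=\lambda A\}$. As $\tau$ runs over $F^*$, the element $\lambda$ takes each value in $\mu$ equally often. By Lemma 2 and character orthogonality,
$$\#\{P\in M_\gamma:[0,1]=0\}=\frac{N^3+(N-1)s^3\Theta(\gamma)}N=N^2+(N-1)s\Theta(\gamma).$$

We must remove the vectors with $[0,3]=0$. Suppose $P\ne0$ and $[0,1]=[0,3]=0$. The subspaces $\langle P_0,P_2\rangle$ and $\langle P_1,P_3\rangle$ of $\Omega^3$ are orthogonal and have equal dimension, so both are lines. Hence $P=xA$ with $x\in\Omega^*$ and $A\in K^3$ isotropic. Conversely, every such vector has $[0,1]=[0,3]=0$.

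Such a vector lies in $M_\gamma$ exactly when $A\gamma=\xi A$ and $x\in F_\xi$ for some $\xi\in K^*$. We therefore remove $0$ and $(N-1)i(\gamma)$ other vectors. This gives $|X_\gamma|=(N-1)(N+1+s\Theta(\gamma)-i(\gamma))$, and Lemma 7 finishes the proof. ∎

Let $\nu_j(a)$ be the number of $b$ for which $g_{a,b}$ has type $j$. By (4), fixing $\det g$ amounts to fixing the coset $a(F^*)^{r+1}$. The average of $\nu_j$ over this coset is therefore
$$(r+1)\sum_\gamma\frac{N+1+s\Theta(\gamma)-i(\gamma)}{z(\gamma)},\tag{9}$$
summed over the classes of type $j$ with determinant (4). By Lemma 5 and the table of types, (9) is exactly row $j$ of Theorem B with the $E$-term omitted.

## 5. The distribution for a fixed coefficient

### Reduction to a Fourier coefficient

Let $u\in F_\lambda\setminus\{0\}$ with $\lambda\in\mu$, and put $c=u_0u_1$. Then
$$\Lambda_{ac^d,bc}(x)=u_3\Lambda_{a,b}(ux),$$
so $g_{ac^d,bc}$ is similar to $\lambda^{-1}g_{a,b}$. By (3), it follows that $\nu_j(ac^d)=\nu_j(a)$ for all $c\in F^*$. Expanding in multiplicative characters,
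$$\nu_j(a)=\sum_{\chi^d=1}\bar\chi(a)\,\hat\nu_j(\chi),\qquad \hat\nu_j(\chi)=\frac1{N-1}\sum_{a'\in F^*}\chi(a')\nu_j(a').$$
All multiplicative characters are extended by $\chi(0)=0$.

The terms with $\chi^{r+1}=1$ add up to the average (9). Since $d\equiv3\pmod{r+1}$, the sum of $\bar\chi(a)$ over the remaining characters is $E$. Theorem B therefore follows from the next proposition.

**Proposition 9.** If $\chi^d=1$ and $\chi^{r+1}\ne1$, then
$$\bigl(\hat\nu_1(\chi),\dots,\hat\nu_8(\chi)\bigr)=s\Bigl(-\frac1{r^3\Delta},\ \frac1{r^3},\ \frac1{r^2},\ 0,\ 0,\ 0,\ 0,\ -\frac1\Delta\Bigr).$$

*Proof.*

**Step 1: Gauss sums.** Let $\ell$ be the order of $\chi$. Then $Q^3\equiv-1\pmod\ell$, so $\ell$ divides
$$\gcd(Q^6-1,N-1)=r^{\gcd(6,2m)}-1.$$
If $3\nmid m$, this gives $r\equiv Q^3\equiv-1\pmod\ell$, contrary to assumption. So $3\mid m$ and $Q\equiv r^{\pm1}\pmod\ell$, whence $\ell\mid\Delta$. As $\Delta$ is prime to $2(r-1)$, the character $\chi$ is trivial on $\mathbb F_r^*$ and at $\epsilon$.

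We need the classical semiprimitive evaluation
$$\sum_{y\in F}\kappa(y)\psi(\tau y)=-s\qquad(\kappa\ne1,\ \ \kappa^{r^3+1}=1,\ \ \tau\in\epsilon\mathbb F_r^*).\tag{10}$$
To check it, apply Lemma 2, with $r^3$ in place of $r$, to $\sum_{x\in F}\psi(\tau cx^{r^3+1})$ for $c\in F^*$. The radical is $\{x:cx^{r^3+1}\in\mathbb F_{r^3}\}$. So the sum is $-r^3s$ if $c$ is an $(r^3+1)$-th power, and $s$ otherwise. Multiplying by $\kappa(c)$ and averaging over the $r^3+1$ cosets gives (10).

Define a character of $\Gamma$ by $\chi'(w)=\bar\chi(w_0w_1)$. It is trivial on $K^*$. It is nontrivial on $F^*$, because (3) maps $F^*$ onto $(F^*)^{r+1}$. By (10),
$$\sum_{w\in F,\ T(w)=0}\chi'(w)=\frac1{r^2}\sum_{\tau\in K^*}\sum_{w\in F}\chi'(w)\psi(\tau w)=-\frac{(r^2-1)s}{r^2}.\tag{11}$$

**Step 2: coordinates for types 1–5.** By Lemma 7,
$$\hat\nu_j(\chi)=\sum_\gamma\frac{Y(\gamma)}{z(\gamma)},\qquad Y(\gamma)=\frac1{N-1}\sum_{P\in X_\gamma}\bar\chi([0,3]).\tag{12}$$
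Here $\gamma$ runs over all classes of type $j$, and $Y$ is a class function.

Change coordinates over $K$ so that the Hermitian form on $K^3$ becomes
$$(A,A',A'')\mapsto A\overline{A''}+A''\bar A-A'\overline{A'}.$$
Every class of type 1–5 has a representative
$$(A,A',A'')\mapsto\lambda'\,(A,\ \lambda A'+cA,\ A''+\lambda\bar cA'+\delta A),$$
with $\lambda,\lambda'\in\mu$, $c,\delta\in K$ and $\delta+\bar\delta=c\bar c$. The types arise as follows.

* For $\lambda=1$ and $c\neq0$, the type is 3.
* For $\lambda=1$ and $c=0$, the type is 1 if $\delta=0$ and 2 otherwise.
* For $\lambda\ne1$ and $c=0$, the type is 4 if $\delta=0$ and 5 otherwise.

The coordinates of $P\in X_\gamma$ are linearly independent over $K$, so we can write $P=x(1,u,v)$. The conditions $P\in M_\gamma$ and $[0,1]=0$ become $x\in F_{\lambda'}$ and
$$v_0+v_1=u_0u_1,\qquad \pi u=\lambda u+c,\qquad \pi v=v+\lambda\bar cu+\delta .\tag{13}$$
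Put $w=u_2-u_0\in F_\lambda$. Then
$$[0,3]=x_0x_3(v_0+v_3-u_0u_3)=x_0x_3\,w_0w_1 .$$
Since $x_0x_3$ is a $d$-th power in $F^*$, we get
$$Y(\gamma)=\sum_{(u,v)\text{ satisfying (13)}}\chi'(w).$$
By Lemma 1, each $w$ comes from $r^2$ elements $u\in\Omega$. For each $u$, the first equation of (13) has $r$ solutions $v$.

**Step 3: type 3.** Fix $\lambda'$ and sum over the $r(r^2-1)$ pairs $(c,\delta)$ with $c\ne0$. These give conjugate elements.

We have $\pi u-u\in K^*$ if and only if $w\in F$ and $T(w)\neq0$. In that case $c=T(w)$. For each solution $v$ of the first equation of (13), the element $\delta=\pi v-v-\bar cu$ satisfies $\delta_0+\delta_1=c\bar c$. So it lies in $K$ and is admissible. By (11),
$$r(r^2-1)Y(\gamma)=r^3\sum_{w\in F,\ T(w)\ne0}\chi'(w)=r(r^2-1)s .$$
Thus $Y=s$ in type 3.

**Step 4: types 1, 2, 4, 5.** Now $c=0$ and $u\in F_\lambda$. Since $v_2-v_0=u_1u_2-u_0u_1$, we have
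$$\pi v-v=\overline{T(u_0u_1)}-T(u_0u_1).$$
Detecting the last equation of (13) with additive characters gives
$$Y(\gamma)=\sum_{\tau\in\epsilon\mathbb F_r}\psi_r(\tau\delta)J(\tau),\qquad J(\tau)=\sum_{u\in F_\lambda}\chi'(u_2-u_0)\,\psi(\tau u_0u_1).$$

If $\lambda\ne1$, then $u\mapsto u_2-u_0$ permutes $F_\lambda$, so $J(0)=0$. If $\lambda=1$, then $J(0)=-(r^2-1)s$ by (11).

Let $\tau\ne0$. For $w\in F_\lambda$, formula (10) gives
$$-s\,\chi'(w)=\sum_{\eta\in F_\lambda}\overline{\chi'}(\eta_1)\,\psi(\tau\eta_1w).$$
Since $\psi(\tau\eta_1u_2)=\psi(-\tau\eta_0u_1)$, we can complete the square:
$$\psi\bigl(\tau u_0u_1+\tau\eta_1(u_2-u_0)\bigr)=\psi\bigl(\tau(u-\eta)_0(u-\eta)_1\bigr)\,\psi(-\tau\eta_0\eta_1).$$
Therefore
$$-sJ(\tau)=\Bigl(\sum_{u\in F_\lambda}\psi(\tau u_0u_1)\Bigr)\Bigl(\sum_{\eta\in F_\lambda}\chi^Q(\eta_0\eta_1)\,\psi(-\tau\eta_0\eta_1)\Bigr).$$

By (3), as $\eta$ runs over $F_\lambda\setminus\{0\}$, the product $\eta_0\eta_1$ runs $r+1$ times over a coset $y(F^*)^{r+1}$. This coset is trivial exactly when $\lambda=1$. Apply (10) to the characters $\chi^Q\rho$ with $\rho^{r+1}=1$, all of which are nontrivial. The second factor becomes $-s\sum_\rho\bar\rho(y)$. It is $0$ for $\lambda\ne1$, and $-(r+1)s$ for $\lambda=1$.

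For $\lambda=1$, the Hermitian form in the first factor has radical $K$, so that factor is $-rs$. Hence $J(\tau)=-r(r+1)s$ for $\lambda=1$, and $J(\tau)=0$ otherwise. Summing over $\tau$,
$$Y=\begin{cases}-(r+1)(r^2-1)s&\text{in type 1},\\ (r+1)s&\text{in type 2},\\ 0&\text{in types 4 and 5}.\end{cases}$$
Each of types 1, 2, 3 has $r+1$ classes. So (12) gives the stated values of $\hat\nu_1,\dots,\hat\nu_5$.

**Step 5: type 7.** Fix $a$. For $\xi\in K^*\setminus\mu$ and nonzero $x\in F_\xi$, the equation $h(x,x)=0$ determines $b$:
$$b_2=\frac{a_0x_0x_3-a_1x_1x_4+a_2x_2x_5}{x_2x_3}.$$
The right side is fixed by $\pi$, so $b\in F$. By (5), $x$ is then an eigenvector of $g_{a,b}$ with eigenvalue $\xi$.

Conversely, an eigenvector with eigenvalue in $K^*\setminus\mu$ is isotropic. There are $2(r^2-1)$ such eigenvectors in type 7, and none in the other types. Hence
$$2(r^2-1)\nu_7(a)=(r^2-r-2)(N-1).$$
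So $\nu_7$ is constant and $\hat\nu_7=0$.

**Step 6: types 6 and 8.** Write $\Theta_j$ for the value of $\Theta$ in type $j$. The sums $\sum_j\nu_j(a)=N$ and $s\sum_j\Theta_j\nu_j(a)=\sum_bW(a,b)=N$ do not depend on $a$. Their Fourier coefficients at $\chi$ therefore vanish. With the values already found, this gives
$$\hat\nu_6+\hat\nu_8=-s/\Delta,\qquad -2\hat\nu_6+\hat\nu_8=-s/\Delta .$$
So $\hat\nu_6=0$ and $\hat\nu_8=-s/\Delta$. This proves Proposition 9, and with it Theorem B. ∎

**Proof of Corollary C.** Suppose $n/\gcd(n,k)$ is odd. Then $\gcd(Q^3+1,p^n-1)\le2$, and $d$ is an odd divisor of $Q^3+1$. So $y\mapsto y^d$ is a permutation, $W(a,0)=0$, and the function is not bent.

Suppose $n/\gcd(n,k)$ is even. If $r>2$, row 7 of Theorem B gives a zero Walsh value for every $a$. If $r=2$, then $p=2$ and $\gcd(n,k)=1$, and Proposition 6 shows that the function is bent exactly for noncubes $a$. ∎

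## References

[C1] K. Cheng, *A proof of a permutation-inverse bent-function conjecture*, arXiv:2603.28491 (2026).

[C2] K. Cheng, *The complete cubic Walsh spectrum of a permutation-inverse Boolean family*, arXiv:2607.09012 (2026).

[Ca] C. Carlet, *Boolean Functions for Cryptography and Coding Theory*, Cambridge University Press, 2021.

[DD] J. F. Dillon, H. Dobbertin, *New cyclic difference sets with Singer parameters*, Finite Fields Appl. 10 (2004).

[DQ] C. Ding, L. Qu, Q. Wang, J. Yuan, P. Yuan, *Permutation trinomials over finite fields with even characteristic*, SIAM J. Discrete Math. 29 (2015).

[En] V. Ennola, *On the conjugacy classes of the finite unitary groups*, Ann. Acad. Sci. Fenn. Ser. A I 313 (1962).

[GK] M. Giulietti, G. Korchmáros, *A new family of maximal curves over a finite field*, Math. Ann. 343 (2009).

[Gr] B. H. Gross, *Rigid local systems on $\mathbb G_m$ with finite monodromy*, Adv. Math. 224 (2010).

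[He] T. Helleseth, *Some results about the cross-correlation function between two maximal linear sequences*, Discrete Math. 16 (1976).

[Ka] D. J. Katz, *Weil sums of binomials: properties, applications, and open problems*, arXiv:1805.10452.

[KT] N. M. Katz, P. H. Tiep, *Local systems and finite unitary and symplectic groups*, Adv. Math. 358 (2019).

[LL] P. Langevin, G. Leander, *Monomial bent functions and Stickelberger's theorem*, Finite Fields Appl. 14 (2008).

[LLHQ] K. Li, C. Li, T. Helleseth, L. Qu, *Further investigations on permutation based constructions of bent functions*, J. Combin. Theory Ser. A 199 (2023).

[Wa] G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963).

[Yo] S. Yoshiara, *Plateaudness of Kasami APN functions*, Finite Fields Appl. 47 (2017).
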